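\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mc}{[\underline{w}]}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\sm}{\setminus}

\title{Coloring Line Patterns in Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cashen's Relative JSJ-Decomposition Theorem describes the cyclic splittings of a free group, relative to finitely many conjugacy classes of maximal cyclic subgroups, in terms of the cut points and uncrossed cut pairs of a relative boundary. We give a short, elementary proof of the whole theorem. The local topology of the boundary is replaced by two-colorings of a family of lines in a tree. The main steps all come from one observation: no coloring is mixed at exactly one end of the tree.
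\end{abstract}

\maketitle

\section{Introduction}

Fix a non-cyclic free group $F$ of finite rank and a \emph{multiclass} $\mc$, meaning a finite, non-empty set of conjugacy classes of maximal cyclic subgroups. A splitting of $F$ is \emph{relative to} $\mc$ (rel $\mc$) if these subgroups are elliptic in it. We assume throughout that $F$ has no free splitting rel $\mc$.

\begin{definition}
For each subgroup whose class is in $\mc$, identify its two fixed points in $\partial F$. The quotient is the \emph{decomposition space} $\D$, and $q\colon\partial F\to\D$ denotes the quotient map.
\end{definition}

Cashen's Relative JSJ-Decomposition Theorem \cite[Theorem 4.25]{Cas16} says that the cut points and uncrossed cut pairs of $\D$ determine a canonical graph of groups, the \emph{rJSJ}. Its non-cyclic vertex groups are rigid or are surface groups, and it accounts for every cyclic splitting of $F$ rel $\mc$. Our aim is to give a simpler proof of this result, which is stated in full as Theorem~\ref{thm:main}. Besides basic Bass--Serre theory and surface topology, we quote only Whitehead's cut vertex lemma and Dunwoody's construction of a tree from a nested family of sets. We do not revisit the application to virtual geometricity given in \cite{Cas16}.

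Section~\ref{sec:prelim} introduces colorings. Section~\ref{sec:top} translates cut points and cut pairs into colorings. Section~\ref{sec:split} constructs the rJSJ and proves the theorem.

\subsection{First Examples}
The axes in a Cayley tree $T$ of the subgroups belonging to $\mc$ are called \emph{lines}. We look for ways to color each line black or white so that the two colors overlap exactly along one geodesic, the \emph{seam}.

\begin{example}\label{ex:surface}
Let $F=\pi_1(\Sigma)$ for a compact surface $\Sigma$, and let $\mc$ consist of the boundary classes. Give $\Sigma$ a hyperbolic metric with geodesic boundary. Then $\partial F$ is a Cantor set in the circle at infinity, and $q$ identifies the two endpoints of each gap. Hence $\D$ is a circle.

Take $T$ to be a spine of the universal cover of $\Sigma$, so that the lines run parallel to the boundary components. Any geodesic of $T$ is a seam: color the lines on its left black and those on its right white.
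\end{example}

\begin{example}
Let $F=\langle a,b,c,d\rangle$, and let $\mc$ be given by the words $b$, $ab$, $c$, $ac$, $d$, $ad$. This describes three pairs of pants glued along the curve $a$. The axis of $a$ now has three sides, which can be colored independently. The rJSJ consists of a vertex $\langle a\rangle$ joined to three surface vertices.
\end{example}

\subsection{The Decomposition Space and the rJSJ}
We use the terminology of \cite{Cas16}. A \emph{cut point} of a connected space is a point whose complement is disconnected. A \emph{cut pair} is a two-point set that contains no cut point and has disconnected complement. A cut pair $S$ is \emph{uncrossed} if no cut pair meets two components of the complement of $S$.

The pair $(F,\mc)$ is \emph{rigid} if $\D$ is connected and has neither cut points nor cut pairs. It is a \emph{QH-surface} if it arises as in Example~\ref{ex:surface}, where $\Sigma$ need not be orientable.

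\subsubsection{Induced Multiclasses}
Let $G$ be a non-cyclic vertex group in a splitting of $F$ rel $\mc$ with cyclic edge groups. The \emph{induced multiclass} in $G$ consists of the $G$--conjugacy classes of those maximal cyclic subgroups of $G$ that contain an incident edge group or lie in a subgroup belonging to $\mc$. The vertex is called \emph{rigid} or \emph{QH} if $G$ with this multiclass is rigid or a QH-surface.

\subsubsection{Outline of the Construction of the rJSJ}
Whitehead's lemma implies that a coloring using both colors is mixed near at least two ends of $T$ (Lemma~\ref{lem:twoends}). A seam is \emph{crossed} if a coloring with some other seam makes one of its ends black and the other white.

There are two real difficulties in the theorem. The first is to produce a surface when there is nothing uncrossed to split along. We shrink the set of black lines as far as possible while fixing the colors on one edge. The resulting seam is uncrossed (Lemma~\ref{lem:shrink}). If this always leaves a single black line, then every edge lies on exactly two lines, and the surface is visible (Proposition~\ref{prop:surface}).

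The second is to show that uncrossed seams are periodic and fall into finitely many orbits. Three uncrossed seams with the same colors on an edge, and with different ends beyond that edge, would require three different colors (Proposition~\ref{prop:finite}).

The uncrossed seams then define a tree. Each non-cyclic vertex group inherits a family of lines with the same two-ends property, so it is rigid or a surface.

\subsubsection{Otal, Bowditch, Tutte, and Others}
The space $\D$ and its relation to Whitehead graphs go back to Otal \cite{Ota92}, and were developed by Cashen and Macura \cite{CM11}. The proof in \cite{Cas16} establishes that $\D$ is locally connected, studies Whitehead graphs over rays, approximates cut pairs by periodic ones, and recognizes the circle topologically by a method of Bowditch \cite{Bow98}. None of these four steps is needed here.

There are also more general approaches. Guirardel and Levitt \cite{GL17} construct canonical JSJ trees algebraically. Haulmark and Hruska \cite{HH} recover these trees from the boundary of a relatively hyperbolic group, using local connectedness and the theory of local cut points of convergence groups. Haulmark and Manning \cite{HM26} build trees and cube complexes from a given family of cut sets with finitely many orbits.

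Several ideas below are borrowed. Splicing is due to Manning \cite{Man10}. The idea of recording how a cut set partitions the lines through an edge comes from \cite{CM11,Cas16}. The closest precedent for Proposition~\ref{prop:finite} is in the algorithm of Suraj Krishna \cite{Sur20}, who shows that a periodic separating line is crossed if it repeats such a partition three times. That work takes the existence of the JSJ decomposition from Sela and Bowditch. Proposition~\ref{prop:finite} does not assume periodicity, but proves it.

The overall plan is that of Tutte's decomposition of a $2$--connected graph into bonds, cycles and $3$--connected graphs \cite{Tut66}, in the form given by Cunningham and Edmonds \cite{CE80}; see \cite{DSS95,Ric04} for infinite graphs. These three kinds of pieces correspond to our cyclic, QH and rigid vertices. Arguing with the four corners of two separations is standard there and in the theory of ends of groups.

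\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and Notation}\label{sec:notation}
Let $G$ be a non-cyclic group acting freely and cocompactly on a locally finite tree $T$ without leaves. Then $G$ is free of finite rank, and $\partial T=\partial G$ is a Cantor set, whose points we call \emph{ends}. A \emph{geodesic} is always bi-infinite, and $(\xi,\eta)$ is the geodesic with ends $\xi$ and $\eta$. Deleting the midpoint of an edge leaves two \emph{half-trees}. The sets $\partial H$, for half-trees $H$, are uncountable and form a basis for the topology of $\partial T$.

Taking stabilizers gives a bijection from axes of non-trivial elements to maximal cyclic subgroups of $G$. Distinct axes have no common end. A $G$--invariant set of geodesics is \emph{locally finite} if finitely many of them pass through each vertex. Equivalently, there are finitely many orbits of pairs consisting of a geodesic in the set and a vertex on it. Thus the locally finite sets are exactly the finite unions of orbits of axes.

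All actions on trees are without inversions. We use the following standard facts; see \cite[Section I.6]{Ser03}. An element is elliptic if one of its non-zero powers is. If $a$, $b$ and $ab$ are elliptic, then $a$ and $b$ have a common fixed point. Finitely many pairwise intersecting subtrees have a common point. A finitely generated group with no fixed point has a minimal invariant subtree, and this subtree has no leaves. A cocompact action on a tree without leaves is minimal.

\subsection{Normalization}\label{sec:normal}
A \emph{decomposition} is a finite graph of groups decomposition of $F$ rel $\mc$ with cyclic edge groups. Two decompositions are considered equal if their Bass--Serre trees are equivariantly isomorphic. We say that $F$ \emph{splits over} $C$ rel $\mc$ if $C$ is the edge group of a one-edge decomposition in which $F$ is not elliptic. One decomposition \emph{refines} another if its vertex groups are elliptic in the other. This is called domination in \cite{GL17}; see also the remark after Theorem~\ref{thm:main}.

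A decomposition is \emph{normalized} if:
\begin{itemize}
\item each edge joins a cyclic vertex group to a non-cyclic one;
\item at a non-cyclic vertex group $G$, the incident edge groups are maximal cyclic in $G$ and pairwise non-conjugate in $G$;
\item at a cyclic vertex group, the indices of the incident edge groups sum to at least $2$.
\end{itemize}
The last sum is the valence of the vertex in the Bass--Serre tree. So the tree of a normalized decomposition has no leaves and is minimal. In particular, $F$ splits rel $\mc$ over each of its edge groups.

\begin{lemma}\label{lem:normal}
Two normalized decompositions that refine each other are equal.
\end{lemma}
\begin{proof}
They have the same elliptic subgroups, so it suffices to recover the tree from these. Edge groups are cyclic, so the non-cyclic vertices correspond to the maximal non-cyclic elliptic subgroups. Maximal cyclic subgroups of a free group are malnormal, so a non-trivial element fixes at most one edge at each non-cyclic vertex. Hence the stabilizers of two distinct non-cyclic vertices intersect non-trivially exactly when the vertices have a common neighbor. The cyclic vertices therefore correspond, via their neighbors, to the maximal families of two or more such stabilizers with pairwise non-trivial intersections.
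\end{proof}

\subsection{Line Patterns and Colorings}
A \emph{pattern} is a triple $(G,T,\LL)$, where $G$ and $T$ are as in Section~\ref{sec:notation} and $\LL$ is a $G$--invariant, locally finite set of geodesics whose union is $T$. The members of $\LL$ are the \emph{lines}. Their stabilizers form a multiclass in $G$, so a pattern has a decomposition space.

We view a subset $A\subset\LL$ as a coloring, in which the lines of $A$ are black and those of $A^c=\LL\sm A$ are white. Write $|A|$ for the union of the lines in $A$. The \emph{frontier} of $A$ is the subgraph
\[\delta A=|A|\cap|A^c|.\]
A connected subset of $T$ that misses $\delta A$ meets lines of only one color.

An end is \emph{black for $A$} if it is an end of a half-tree that meets only black lines, and similarly for \emph{white}. The remaining ends are \emph{mixed}; they are the accumulation points of $\delta A$ in $\partial T$. If an end of a line is not mixed, then it has the color of that line.

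The mixed ends of a Boolean combination can be found locally. For example, $A\cap B$ coincides with $A$ near an end that is black for $B$, and with $\emptyset$ near an end that is white for $B$. So a mixed end of $A\cap B$ is mixed for at least one of $A$ and $B$, and is white for neither.

\begin{definition}
A pattern is \emph{tight} if, for every $A\subset\LL$, each vertex of $\delta A$ lies on at least two edges of $\delta A$. Equivalently, every frontier is a union of geodesics.
\end{definition}

\subsubsection{Whitehead Graphs}
The \emph{Whitehead graph} at a vertex $x\in T$ has a vertex for each edge of $T$ at $x$. Each line through $x$ contributes an edge, joining the two edges of $T$ that it uses at $x$. Whitehead's lemma \cite{Whi36,Sta99} says that if $F$ has no free splitting rel $\mc$, then in the Cayley tree of a suitable basis the Whitehead graphs of $\mc$ are connected and have no cut vertex.

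\begin{lemma}\label{lem:whitehead}
The multiclass $\mc$ is the multiclass of a tight pattern $(F,T,\LL)$.
\end{lemma}
\begin{proof}
Use the tree given by Whitehead's lemma. The lines cover it, because the Whitehead graphs have no isolated vertices. If $x$ is a vertex of $\delta A$, then the Whitehead graph at $x$ has edges of both colors. It is connected without cut vertices, so at least two of its vertices meet both colors. These are edges of $\delta A$ at $x$.
\end{proof}

From here to the end of Section~\ref{sec:uncrossed}, $(G,T,\LL)$ is an arbitrary tight pattern and $q\colon\partial T\to\D$ is the map to its decomposition space. This generality lets us apply the results to vertex groups.

\subsubsection{Cuts and Seams}
\begin{definition}
A set $A\subset\LL$ is a \emph{cut} if $\delta A$ is a single geodesic. This geodesic is the \emph{seam} of $A$.
\end{definition}

\begin{lemma}[Two Ends Lemma]\label{lem:twoends}
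If $A\neq\emptyset,\LL$, then $A$ has at least two mixed ends, and it has exactly two if and only if it is a cut. In particular, no subset of $\LL$ has exactly one mixed end.
\end{lemma}
\begin{proof}
Since $T$ is connected, $\delta A$ is non-empty. It is a union of geodesics, and the ends of these geodesics are mixed.
\end{proof}

For each line $L$ we have $\emptyset\neq\delta\{L\}\subset L$, so $\{L\}$ is a cut with seam $L$. These cuts and their complements are \emph{trivial}. Distinct lines have no common end, so if $A$ is finite then all ends of its lines are mixed. Hence a cut is non-trivial if and only if both it and its complement are infinite.

For a geodesic $\ell$, the sets $A$ with $\delta A\subset\ell$ form a Boolean algebra. It is finite, because each non-empty member contains one of the finitely many lines through a fixed edge of $\ell$. Its atoms are the \emph{sides} of $\ell$. They partition $\LL$, and the cuts with seam $\ell$ are the non-empty proper unions of sides. If $\ell$ is a line, then $\{\ell\}$ counts as one of its sides.

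\subsubsection{Splicing}
Two cuts $A$ and $B$ \emph{agree at} an edge $e$ if $e$ lies on both seams and each line through $e$ has the same color for $A$ as for $B$. Let $H$ and $H'$ be the half-trees at $e$. Only the lines through $e$ meet both of them, so we may color the lines meeting $H$ as in $A$ and the lines meeting $H'$ as in $B$. The result is a cut, a \emph{splice} of $A$ and $B$. Its seam follows $\delta A$ in $H$ and $\delta B$ in $H'$.

\subsubsection{Surface Patterns}
A tight pattern is a \emph{surface pattern} if every edge lies on exactly two lines.

\begin{lemma}[cf.\ \cite{Ota92,CM11}]\label{lem:surfacepattern}
The group and multiclass of a surface pattern form a QH-surface. Every geodesic in a surface pattern is a seam.
\end{lemma}
\begin{proof}
The Whitehead graph at each vertex $x$ is connected. Otherwise we could color the components of $T\sm\{x\}$, using both colors, so that no line meets both, and the resulting frontier would be $\{x\}$. The Whitehead graphs are $2$--regular, so they are circles.

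Attach a strip $L\times[0,1]$ to $T$ along $L\times\{0\}$ for each line $L$. The result is a simply connected surface with a free, cocompact $G$--action, and its boundary components correspond to the lines. The quotient is the required surface. A geodesic $\ell\subset T$ separates the simply connected surface into two components. Coloring each line $L$ according to the component containing $L\times(0,1]$ gives a cut with seam $\ell$.
\end{proof}

\section{The Topology of the Decomposition Space}\label{sec:top}

All we need to know about $\D$ is which subsets become clopen when finitely many points are removed.

\begin{lemma}[cf.\ {\cite[Lemma 4.9]{CM11}}]\label{lem:clopen}
Let $S\subset\D$ be finite, and let $Z=q^{-1}(S)$. If all mixed ends of $A$ lie in $Z$, then the black ends outside $Z$ form the preimage of a clopen subset $U_A$ of $\D\sm S$. This set is non-empty if and only if $A$ is infinite. Every clopen subset of $\D\sm S$ has the form $U_A$.
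\end{lemma}
\begin{proof}
The black ends and the white ends partition $\partial T\sm Z$ into open sets. Both are unions of fibers of $q$, because the ends of a line, if they lie outside $Z$, have the color of that line. This gives $U_A$. Only finitely many lines have ends in $Z$, so if $A$ is infinite then $U_A\neq\emptyset$. The converse holds because every half-tree meets infinitely many lines.

Let $\D\sm S=U\sqcup V$ with $U$ and $V$ open, and let $A$ be the set of lines with ends in $q^{-1}(U)$. An end $\xi\in q^{-1}(U)$ has a neighborhood $\partial H\subset q^{-1}(U)$ with $H$ a half-tree. Every line meeting $H$ has an end in $\partial H$, so $\xi$ is black. Likewise the ends in $q^{-1}(V)$ are white. Thus $U=U_A$.
\end{proof}

In particular, $\D\sm S$ is disconnected if and only if some infinite set of lines with infinite complement has all its mixed ends in $q^{-1}(S)$.

\begin{proposition}\label{prop:dictionary}
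\mbox{}
\begin{enumerate}[\upshape(i)]
\item $\D$ is connected. Its cut points are the points $q(\partial L)$, where $L$ is a line that is the seam of a non-trivial cut.
\item If a seam $\ell$ has no end in common with a line, then $q(\partial\ell)$ is a cut pair.
\item Every cut pair is $q(\partial\ell)$ for the seam $\ell$ of some non-trivial cut.
\item The pattern is rigid if and only if all its cuts are trivial.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) follows from the criterion above and the Two Ends Lemma. By the same criterion, $q(\partial\ell)$ disconnects $\D$ whenever $\ell$ is the seam of a non-trivial cut. Together with (i), this gives (ii), and it reduces (iv) to (iii).

For (iii), let $\{x,y\}$ be a cut pair. Choose an infinite set $A$ with infinite complement whose mixed ends lie in $Z=q^{-1}(\{x,y\})$. Neither point is a cut point, so any such set has a mixed end over $x$ and a mixed end over $y$. By symmetry and the Two Ends Lemma, it suffices to show that $A$ has only one mixed end over $x$.

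Suppose instead that $q^{-1}(x)=\partial L$ for a line $L$, and that both ends of $L$ are mixed for $A$. Let $A'$ be $A$ with the color of $L$ switched. It too has a mixed end $\xi$ over $x$. The frontiers of $A$ and $A'$ are unions of geodesics with ends in the finite set $Z$, so both coincide with $L$ near $\xi$.

Let $g\in G$ translate along $L$ towards $\xi$. Along a subsequence of $k\to\infty$, the sets $g^{-k}A$ and $g^{-k}A'$ converge in the compact space $\{0,1\}^{\LL}$. Within a ball, a frontier depends on the colors of only finitely many lines, so both limits have frontier $L$. They differ only in the color of $L$. But $x$ is not a cut point, so by (i) the only cuts with seam $L$ are $\{L\}$ and $\{L\}^c$, which differ on every line. This is a contradiction.
\end{proof}

\section{Splittings}\label{sec:split}

The first two subsections settle the two difficulties described in the introduction. The remaining ones assemble the rJSJ.

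\subsection{Crossing Cuts and Surfaces}
A cut $B$ \emph{crosses} a geodesic $\ell$ if one end of $\ell$ is black for $B$ and the other is white. A seam is \emph{uncrossed} if no cut crosses it. Every line is an uncrossed seam. Two sets $A,B\subset\LL$ are \emph{nested} if one of the four \emph{corners} $A\cap B$, $A\cap B^c$, $A^c\cap B$, $A^c\cap B^c$ is empty.

\begin{lemma}\label{lem:cross}
Let $A$ and $B$ be cuts with distinct seams. Then $B$ crosses $\delta A$ if and only if $A$ and $B$ are not nested. In particular, $B$ crosses $\delta A$ if and only if $A$ crosses $\delta B$.
\end{lemma}
\begin{proof}
Lines of both $A$ and $A^c$ occur near each end of $\delta A$. So if $B$ crosses $\delta A$, then all four corners are non-empty.

Suppose $B$ does not cross $\delta A$. Let $\beta$ be an end of $\delta B$ that is not an end of $\delta A$. After taking complements, we may assume that no end of $\delta A$ is black for $B$ and that $\beta$ is white for $A$. The only possible mixed end of $A\cap B$ is then the other end of $\delta B$. By the Two Ends Lemma, $A\cap B=\emptyset$.
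\end{proof}

\begin{lemma}[Shrinking Lemma]\label{lem:shrink}
Let $A$ be a cut and $e$ an edge of its seam. There is a cut $M\subset A$ that agrees with $A$ at $e$ and has an uncrossed seam.
\end{lemma}
\begin{proof}
Consider the cuts that are contained in $A$ and agree with $A$ at $e$. The intersection of a chain of such cuts coincides, on the finitely many lines meeting any given ball about $e$, with a member of the chain. So its frontier is a geodesic through $e$, and it is again such a cut. By Zorn's Lemma there is a minimal one, $M$.

Suppose a cut $B$ crosses $\delta M=(\xi,\eta)$, with $\xi$ black and $\eta$ white for $B$. By Lemma~\ref{lem:cross}, the sets $M\cap B$ and $M\sm B$ are non-empty, and $\delta B$ has one end $\alpha$ that is black for $M$ and one end that is white for $M$. The mixed ends of $M\cap B$ therefore lie in $\{\xi,\alpha\}$, and those of $M\sm B$ lie in $\{\eta,\alpha\}$. By the Two Ends Lemma, these sets are cuts with seams $(\xi,\alpha)$ and $(\eta,\alpha)$.

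Since $e$ separates $\xi$ from $\eta$, one of these seams does not contain $e$. By symmetry, assume it is $(\eta,\alpha)$. Some line through $e$ is not in $M$, so no line through $e$ is in $M\sm B$. Thus $M\cap B$ agrees with $A$ at $e$, contradicting the minimality of $M$.
\end{proof}

\begin{proposition}\label{prop:surface}
If every cut with an uncrossed seam is trivial, then the pattern is rigid or is a surface pattern.
\end{proposition}
\begin{proof}
Call an edge \emph{thin} if it lies on exactly two lines. Let $A$ be a non-trivial cut and $e$ an edge of its seam. The cut $M\subset A$ from Lemma~\ref{lem:shrink} is trivial and has infinite complement, so it is a single line. Hence $A$ contains exactly one line through $e$. So does $A^c$. Thus all edges in the seam of a non-trivial cut are thin.

Now let $e$ be any thin edge, lying on the lines $L$ and $L'$. The cuts $\{L\}$ and $\{L'\}^c$ agree at $e$, and the seams of their two splices cover $L\cup L'$. Each of these seams joins an end of $L$ to an end of $L'$, so it is not a line, and both splices are non-trivial. Therefore all edges of $L$ and $L'$ are thin.

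Let $C$ be the set of lines that contain a thin edge. Every edge of $|C|$ is thin, and so lies only on lines of $C$. Thus $\delta C$ has no edges, and $C$ is $\emptyset$ or $\LL$. In the second case we have a surface pattern. In the first there are no non-trivial cuts, so the pattern is rigid by Proposition~\ref{prop:dictionary}(iv).
\end{proof}

\subsection{Uncrossed Seams}\label{sec:uncrossed}

\begin{proposition}\label{prop:finite}
The set of uncrossed seams is locally finite. Hence it consists of finitely many orbits of axes.
\end{proposition}
\begin{proof}
Fix an edge $e$ and a half-tree $H$ at $e$. We show that there cannot be three cuts $A_1,A_2,A_3$ that agree at $e$ and whose seams are uncrossed and have distinct ends $\alpha_1,\alpha_2,\alpha_3$ in $\partial H$. Applied to both half-trees, this shows that each of the finitely many colorings of the lines through $e$ accounts for at most four uncrossed seams through $e$.

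Suppose there are three such cuts. Let $B_i$ be the set of lines of $A_i$ that meet $H$. For $i\neq j$, let $c_i(j)$ be the color of $\alpha_j$ for $A_i$. Since the cuts agree at $e$, all lines of $B_i\sm B_j$ are contained in $H$. So the ends outside $\partial H$ are white for $B_i\sm B_j$, and only $\alpha_i$ and $\alpha_j$ can be mixed. The end $\alpha_i$ is mixed exactly when $c_j(i)$ is white, and $\alpha_j$ is mixed exactly when $c_i(j)$ is black. No set has exactly one mixed end, so
\[c_i(j)\neq c_j(i).\]

Now let $\{i,j,k\}=\{1,2,3\}$. The symmetric difference of $B_i$ and $B_j$ has exactly two mixed ends, $\alpha_i$ and $\alpha_j$, so it is a cut. The end of $\delta A_k$ outside $\partial H$ is white for this cut. Since $\delta A_k$ is uncrossed, so is $\alpha_k$. This says that
\[c_i(k)=c_j(k).\]
Call this common color $c(k)$. By the first display, $c(1)$, $c(2)$ and $c(3)$ are pairwise different. But there are only two colors.
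\end{proof}

\subsection{The Tree}\label{sec:tree}
We now return to the pattern $(F,T,\LL)$ of Lemma~\ref{lem:whitehead}.

\begin{theorem}[Dunwoody {\cite[Theorem 2.1]{Dun79}}]\label{thm:dunwoody}
Let $\NN$ be a collection of pairwise nested, non-empty, proper subsets of a set, closed under complementation. Suppose that only finitely many members of $\NN$ lie between any two with respect to inclusion. Then $\NN$ is the set of oriented edges of a tree $Y$, in which $A^c$ is the reverse of $A$, and $A\supset B$ if and only if some reduced edge path starts with $A$ and ends with $B$.
\end{theorem}

Let $\NN$ consist of the sides of uncrossed seams and their complements. Each member of $\NN$ is nested with every cut. This follows from Lemma~\ref{lem:cross} if the seams differ, and from the definition of a side if they coincide. If $A\subset C\subset B$ in $\NN$, then $\delta C$ meets a fixed finite path from a line of $A$ to a line of $B^c$. By Proposition~\ref{prop:finite}, there are finitely many such $C$. So Theorem~\ref{thm:dunwoody} gives a tree $Y$. The group $F$ permutes $\NN$ with finitely many orbits, and this induces automorphisms of $Y$.

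The minimal members of $\NN$ are the singletons. So the leaves of $Y$ correspond to the lines, and an oriented edge $A$ points towards the leaf $L$ exactly when $L\in A$. The edges leaving a non-leaf vertex therefore partition $\LL$. We call them the \emph{branches} at that vertex. There are at least three, since two complementary branches would form a loop.

Each uncrossed seam $\ell$ determines a point $v_\ell\in Y$ at which the directions are the sides of $\ell$. If $\ell$ has two sides, $v_\ell$ is the midpoint of the corresponding edge. Suppose $\ell$ has at least three sides, and let $A$ and $A'$ be two of them. If $C\in\NN$ and $A'\subset C\subset A^c$, then $\ell\subset|A'|\cap|A|\subset\delta C$. So $C$ is a side of $\ell$ or the complement of one, which forces $C=A'$ or $C=A^c$. Hence $A$ and $A'$ leave the same vertex. The sides of $\ell$ are thus the branches at a single vertex, and this is $v_\ell$.

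A \emph{piece} is a vertex of $Y$ that is neither a leaf nor of the form $v_\ell$. \emph{The branches at a piece have distinct seams.} Indeed, two branches with the same seam $\ell$ are disjoint and not complementary. So both are sides of $\ell$, there are at least three sides, and the vertex is $v_\ell$.

Subdivide $Y$ so that every $v_\ell$ is a vertex. All edges at $v_\ell$ have seam $\ell$, so each edge now joins some $v_\ell$ to a piece or to a leaf. Delete every leaf $L$, and also delete its neighbor $v_L$ if $L$ has only two sides. Call the remaining tree $J$. Its vertices are the pieces and the $v_\ell$ with $\ell$ in the set
\[\UU=\{\ell \mid \ell\text{ is uncrossed and is the seam of a non-trivial cut}\}.\]
The edges of $J$ at $v_\ell$ correspond to the infinite sides of $\ell$, of which there are at least two.

The stabilizer of $v_\ell$ is the stabilizer of $\ell$. It is maximal cyclic by Proposition~\ref{prop:finite}, and the incident edge stabilizers have finite index in it. The stabilizer of a line $L$ fixes the vertex of $J$ closest to the leaf $L$. Thus $J$ is the Bass--Serre tree of a decomposition, which we call $\Gamma$.

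\subsection{The Vertices}

\begin{proposition}\label{prop:piece}
Let $v$ be a piece with stabilizer $G_v$. Let $\LL_v$ be the set of seams of the branches at $v$, and let $T_v$ be their union. For $B\subset\LL_v$, let $\hat B\subset\LL$ be the union of the corresponding branches.
\begin{enumerate}[\upshape(i)]
\item $(G_v,T_v,\LL_v)$ is a tight pattern, and $\delta B=\delta\hat B$ for every $B\subset\LL_v$.
\item Its multiclass is the induced multiclass in $G_v$.
\item It is rigid or is a surface pattern.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Distinct branches $A$ and $A'$ are disjoint, so $|A|\cap|A'|=\delta A\cap\delta A'$. Taking the union over all branches $A\subset\hat B$ and $A'\subset\hat B^c$ gives $\delta\hat B=\delta B$. So frontiers in $\LL_v$ are unions of geodesics. Also, $T_v$ is connected: otherwise the members of $\LL_v$ in one component would give a set $\hat B\neq\emptyset,\LL$ with empty frontier.

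There are finitely many $G_v$--orbits of branches. The stabilizer of a branch lies in $G_v$ and acts cocompactly on its seam. So $\LL_v$ consists of finitely many orbits of axes of $G_v$, and $G_v$ acts cocompactly on $T_v$. There is more than one axis, so $G_v$ is not cyclic.

(ii) The axes of the incident edge groups belong to $\LL_v$, and every other member of $\LL_v$ belongs to $\LL$. It remains to consider a non-trivial $g\in G_v$ whose axis $L$ belongs to $\LL$. It preserves the branch at $v$ containing $L$. The seam of that branch is $g$--invariant, so it equals $L$, and $L\in\LL_v$.

(iii) We verify the hypothesis of Proposition~\ref{prop:surface}. Let $B$ be a cut of $\LL_v$ whose seam $\ell$ is not crossed by any cut of $\LL_v$.

Suppose a cut $C$ of $\LL$ crosses $\ell$, so that $C$ and $\hat B$ are not nested. Each branch at $v$ lies in $\hat B$ or $\hat B^c$, so it contains neither $C$ nor $C^c$. Being nested with $C$, it lies in $C$ or $C^c$. Thus $C=\hat C_0$ for a cut $C_0$ of $\LL_v$. This cut is not nested with $B$ and has a different seam, so it crosses $\ell$ by Lemma~\ref{lem:cross}. This is a contradiction.

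So $\ell$ is uncrossed in $\LL$, and $v_\ell$ is defined. Let $A$ be the branch at $v$ leading to $v_\ell$, and let $E$ be the side of $\ell$ leading to $v$. Then $E^c\subset A$. Since $\hat B$ is a union of sides of $\ell$, one of $\hat B$ and $\hat B^c$ lies in $E^c$, hence in $A$. It is a non-empty union of branches, so it equals $A$. Thus $B$ is trivial.
\end{proof}

\begin{lemma}\label{lem:location}
If the seam of a cut $A$ is crossed, then there is a unique piece $v$ such that $A$ is a union of branches at $v$. The pattern at $v$ is a surface pattern.
\end{lemma}
\begin{proof}
Call a set of lines \emph{pure} if it lies in $A$ or in $A^c$. The cut $A$ is nested with every $E\in\NN$ but is not in $\NN$, so exactly one of $E$ and $E^c$ is pure.

Choose $L\in A$ and $L'\in A^c$, and consider the edge path in $Y$ from $L$ to $L'$. Its first edge $\{L\}^c$ is not pure, and its last edge $\{L'\}$ is pure. So at some interior vertex $v$ of the path, the branch containing $L$ and the branch containing $L'$ are both pure. Every other branch at $v$ is pure as well, since its complement contains $L$ and $L'$. If two vertices had only pure branches, an edge between them would be pure in both directions. So $v$ is unique.

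The vertex $v$ is not of the form $v_\ell$, since then $\delta A=\ell$ would be uncrossed. So $v$ is a piece. As $A\notin\NN$, the corresponding cut of $\LL_v$ is non-trivial. The pattern at $v$ is therefore not rigid, and Proposition~\ref{prop:piece} applies.
\end{proof}

The next result shows that $J$ is the tree of cut points and uncrossed cut pairs of $\D$.

\begin{proposition}\label{prop:boundarytree}
The map $\ell\mapsto q(\partial\ell)$ is an equivariant bijection from $\UU$ to the set of cut points and uncrossed cut pairs of $\D$. The edges of $J$ at $v_\ell$ correspond to the components of $\D\sm q(\partial\ell)$, and the edge leading to $v_{\ell'}$ corresponds to the component containing $q(\partial\ell')$.
\end{proposition}
\begin{proof}
Each $\ell\in\UU$ is an axis, so it is a line or has no end in common with a line. Hence $\partial\ell$ is the full preimage of $q(\partial\ell)$, and the map is injective. By Lemma~\ref{lem:clopen}, the clopen subsets of $\D\sm q(\partial\ell)$ are the finitely many sets $U_A$ with $\delta A\subset\ell$. So its components are the sets $U_E$, where $E$ is an infinite side of $\ell$. If $E$ leads to $v_{\ell'}$, then it contains a side of $\ell'$. Then $\ell'\subset|E|$, so the ends of $\ell'$ are black for $E$. This proves the second assertion.

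By Proposition~\ref{prop:dictionary}, the lines in $\UU$ give precisely the cut points, and every other $\ell\in\UU$ gives a cut pair. Suppose a second cut pair meets two components of $\D\sm q(\partial\ell)$. By Proposition~\ref{prop:dictionary}(iii), it is the image of the ends of $\delta B$ for some cut $B$. Then a side of $\ell$ crosses $\delta B$, so $B$ crosses $\ell$ by Lemma~\ref{lem:cross}. This is impossible, so $q(\partial\ell)$ is uncrossed.

Conversely, let $S$ be a cut pair, given by the seam of a non-trivial cut $A$. Suppose $\delta A\notin\UU$. By Lemma~\ref{lem:location}, $A=\hat B$ for a non-trivial cut $B$ in a surface pattern $\LL_v$. The black ends and the white ends of $B$ form non-empty open subsets of the Cantor set $\partial T_v$. So we can choose a black end $\xi$ and a white end $\eta$, neither of which is an end of one of the countably many lines of $\LL$. They are also black and white for $A$, because $\delta B=\delta A$, $|B|\subset|A|$ and $|B^c|\subset|A^c|$.

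The geodesic $(\xi,\eta)$ is a seam of $\LL_v$ by Lemma~\ref{lem:surfacepattern}, and hence a seam of $\LL$. By Proposition~\ref{prop:dictionary}(ii), $\{q(\xi),q(\eta)\}$ is a cut pair. It is disjoint from $S$, and exactly one of its points lies in the clopen set $U_A\subset\D\sm S$. So $S$ is crossed.
\end{proof}

\subsection{Other Splittings}
Two familiar facts let us compare $\Gamma$ with other decompositions. The first is a version of an observation of Otal \cite{Ota92}.

\begin{lemma}\label{lem:splitcut}
Let $(G,T,\LL)$ be a tight pattern. Suppose $G$ acts minimally on a tree $X$ with cyclic edge stabilizers, and the stabilizers of lines are elliptic. Then the stabilizer of each edge of $X$ preserves a non-trivial cut.
\end{lemma}
\begin{proof}
Choose an equivariant map $s$ from $\LL$ to the vertices of $X$. Let $\epsilon$ be an edge of $X$ with stabilizer $C$, and let $A$ be the set of lines sent into a chosen half-tree at $\epsilon$. It is $C$--invariant. By minimality, $X$ has no leaves and is the convex hull of $s(\LL)$, so $A$ and $A^c$ are infinite.

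For a vertex $x\in T$, let $K_x$ be the finite subtree spanned by the images of the lines through $x$. For $g\in G$, we have $gx\in\delta A$ if and only if $g^{-1}\epsilon\subset K_x$. This confines $g$ to finitely many cosets of $C$, so $\delta A$ has finitely many $C$--orbits of vertices. It is a non-empty union of geodesics, so $C$ is infinite and all these geodesics stay a bounded distance from the axis of $C$. Thus $\delta A$ is that axis.
\end{proof}

\begin{lemma}[cf.\ {\cite[Section 5]{GL17}}]\label{lem:curve}
Let $\Sigma$ be a compact surface with non-empty boundary. Suppose $\pi_1(\Sigma)$ acts on a tree with no fixed point, and the boundary subgroups are elliptic. Then $\pi_1(\Sigma)$ splits, relative to the boundary, over a cyclic subgroup that is not elliptic in that tree.
\end{lemma}
\begin{proof}
Present $\Sigma$ as a disc with bands, and let $s_i$ be the generator that runs once over the $i$th band. It is represented by a simple closed curve. For $i\neq j$, the feet of the $i$th band can be joined to those of the $j$th by two disjoint arcs in the disc. So one of $s_is_j^{\pm1}$ is also represented by a simple closed curve. If all these curves were elliptic, the fixed sets of the $s_i$ would meet pairwise, giving a global fixed point.

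Thus some simple closed curve is not elliptic. If it is one-sided, replace it by the boundary of its M\"obius neighborhood, which represents its square. The resulting two-sided curve is not elliptic, so it is neither null-homotopic nor boundary parallel. Cutting along it gives the splitting.
\end{proof}

\subsection{The Decomposition Theorem}

\begin{theorem}[Relative JSJ-Decomposition Theorem {\cite[Theorem 4.25]{Cas16}}]\label{thm:main}
Suppose $F$ has no free splitting rel $\mc$. There is a unique decomposition $\Gamma$ of $F$ rel $\mc$, the rJSJ, with the following properties.
\begin{enumerate}[\upshape(1)]
\item It is normalized.
\item It is universal: every cyclic subgroup over which $F$ splits rel $\mc$ is elliptic in it.
\item It is maximal: no other decomposition satisfying \textup{(1)} and \textup{(2)} refines it.
\end{enumerate}
Its Bass--Serre tree is the tree of cut points and uncrossed cut pairs of $\D$. In particular, the stabilizers of these cut sets are exactly the conjugates of the cyclic vertex groups. Exactly one of the following holds.
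\begin{enumerate}[\upshape(a)]
\item $(F,\mc)$ is rigid, and $\Gamma$ is trivial.
\item $(F,\mc)$ is a QH-surface, $\D$ is a circle, and $\Gamma$ is trivial.
\item $\Gamma$ is non-trivial, and each of its non-cyclic vertices is rigid or QH.
\end{enumerate}
Finally, every cyclic subgroup over which $F$ splits rel $\mc$ is conjugate into a cyclic or QH vertex group of $\Gamma$.
\end{theorem}

\begin{proof}
Let $\Gamma$ and $J$ be as in Section~\ref{sec:tree}. Proposition~\ref{prop:boundarytree} gives the description of $J$ in terms of $\D$. By Proposition~\ref{prop:piece} and Lemma~\ref{lem:surfacepattern}, the pieces are non-cyclic and each is rigid or QH.

If $\Gamma$ is non-trivial, this gives (c). If $\Gamma$ is trivial, its only vertex is a piece with group $F$ and multiclass $\mc$, so (a) or (b) holds, using Example~\ref{ex:surface}. These two cases exclude each other because a circle has cut pairs. Note also that $\Gamma$ is trivial whenever $(F,\mc)$ is rigid or a QH-surface, since then $\D$ has no cut points or uncrossed cut pairs.

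Each edge of $J$ joins a piece to a cyclic vertex of valence at least two. The branches at a piece $v$ have distinct seams, so the stabilizer of an edge at $v$ is the full stabilizer in $G_v$ of its seam. It is therefore maximal cyclic in $G_v$, and two such stabilizers are conjugate in $G_v$ only if the edges lie in the same $G_v$--orbit. This proves (1).

Suppose $F$ splits over a cyclic subgroup $C$ rel $\mc$. By Lemma~\ref{lem:splitcut}, $C$ preserves a non-trivial cut. If its seam $\ell$ is uncrossed, then $\ell\in\UU$ and $C$ fixes the cyclic vertex $v_\ell$. Otherwise $C$ fixes the unique piece given by Lemma~\ref{lem:location}, which is QH. This proves (2) and the final assertion.

We claim that $\Gamma$ refines every universal decomposition. Let $X$ be the tree of such a decomposition. By (1), $F$ splits over each edge group of $\Gamma$. So these groups are elliptic in $X$, and hence so are the cyclic vertex groups. Suppose the stabilizer $G_v$ of a piece is not elliptic in $X$. The subgroups in its induced multiclass are elliptic, so Lemma~\ref{lem:splitcut} applies to the minimal $G_v$--subtree of $X$ and shows that $\LL_v$ has a non-trivial cut. Hence $v$ is not rigid, and so it is QH.

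By Lemma~\ref{lem:curve}, $G_v$ splits, relative to its induced multiclass, over a cyclic subgroup $C$ that is not elliptic in $X$. Substitute this splitting for the corresponding vertex of $\Gamma$ and collapse the old edges. The result is a splitting of $F$ over $C$ rel $\mc$, contradicting the universality of $X$. This proves the claim.

Now let $\Gamma'$ satisfy (1) and (2), so that $\Gamma$ refines $\Gamma'$. If $\Gamma'$ also refines $\Gamma$, then $\Gamma'=\Gamma$ by Lemma~\ref{lem:normal}. This proves (3). If $\Gamma'$ satisfies (3), then $\Gamma'=\Gamma$ by the definition of maximality. This proves uniqueness.
\end{proof}

\begin{remark}
In \cite{Cas16}, refinements are obtained by splitting vertex groups relative to their induced multiclasses, the result being taken in normalized form. Normalization does not change the elliptic subgroups, so these are refinements in our sense, and (3) excludes them. Uniqueness also holds if maximality refers only to such refinements. Indeed, let $\Gamma'$ satisfy (1) and (2). Its edge groups are elliptic in $J$, so we may split each of its vertex groups according to its action on $J$. Since $\Gamma$ refines $\Gamma'$, the result has the same elliptic subgroups as $\Gamma$. By Lemma~\ref{lem:normal}, its normalization is $\Gamma$.
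\end{remark}

\end{document}
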